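# Light Chiral Dark Sector with Forbidden Annihilation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the chiral dark sector of Harigaya and Nomura, a sub-GeV scalar dark matter particle (dark pion) and a dark photon get their masses from one confinement scale, with no elementary scalar and no mass term. Direct detection now excludes the regime in which the model was proposed, except near the dark photon pole. We show that the same three-parameter model has another viable regime, far from the pole, at $m_\phi/m_{A_D}\approx0.7$–$0.85$. It includes mass ratios previously thought to be excluded by Planck. The abundance is set by forbidden annihilation into dark photons. Gauge charges fix the mass ratio, so the usual exponential sensitivity of this mechanism to continuous parameters is absent. The annihilation cools the dark matter, and the chiral structure weakens the scattering that reheats it. We obtain the required coupling in closed form when electrons maintain thermal contact, and bound it from both sides when they do not. Viable points exist for kinetic mixing as small as $2\times10^{-6}$, with electron scattering cross sections below $10^{-46}\,{\rm cm}^2$.

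## I. Introduction

Dark matter may be a thermal relic lighter than a GeV, coupled to us by a dark photon that mixes with the photon [1,2]. A complex scalar is a favored candidate, because its $p$-wave annihilation leaves the cosmic microwave background (CMB) undisturbed. Harigaya and Nomura [3] explained why such a scalar and its mediator should both be light: they can arise from a confining theory whose gauge symmetry forbids every mass term. The construction was later extended to heavier dark matter [4,5] and to asymmetric dark matter [6].

The original scenario, however, is now in conflict with data. If annihilation into standard model particles sets the abundance, it also sets the scattering rate on electrons. After DAMIC-M [7], this is excluded for a complex scalar except near $m_{A_D}=2m_\phi$ [8]. The region $m_\phi\gtrsim0.8\,m_{A_D}$ was already reported to be excluded by the CMB in Ref. [3].

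In this paper, we show that the model survives away from the pole with no new field or parameter. The relevant process is $\phi\bar\phi\to A_DA_D$, which Ref. [3] included only for $m_\phi>m_{A_D}$. The mechanism of annihilation into heavier states is due to Griest and Seckel [9]. D'Agnolo and Ruderman [10] applied it to light dark matter, using a fermion and a dark photon with independent masses. A composite version with massive quarks is given in Ref. [11], and kinetic decoupling in such scenarios is studied in Refs. [12,13]. The realization found here has the following features:

- The mass ratio is fixed, at leading order, by the number of colors and one rational charge. The abundance depends on the continuous parameters only through powers of order one.
- For the relevant charges, an unbroken discrete gauge symmetry makes the dark pion exactly stable.
- No fermion mass or elementary scalar is needed.

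Our results are as follows.

- For $1.2\lesssim m_{A_D}/m_\phi\lesssim1.4$, a perturbative coupling gives the observed abundance. We give examples with $m_\phi=100$–$600$ MeV.
- For mixing $\epsilon\gtrsim7\times10^{-5}$ we determine the coupling analytically. For smaller $\epsilon$, down to $2\times10^{-6}$, we confine it to within a factor of about 2.5.
- At two explicit points with $m_\phi=0.84\,m_{A_D}$, late annihilation lies more than three orders of magnitude below the Planck limit. Electron scattering is also far below current limits.

We know of no other model of sub-GeV thermal scalar dark matter that has no elementary scalar or mass term and survives these data away from the pole.

Section II describes the model and its spectrum. Section III computes the relic abundance, and Section IV treats the constraints. Section V discusses the dark photon and dark rho signals.

## II. The Model

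The gauge group is $SU(N)\times U(1)_D$ with $N\ge3$. The dark quarks are the left-handed fermions of Table I, with $0<a<1$ [3]. The continuous parameters are the confinement scale, the coupling $e_D$, and the mixing $\epsilon$, which couples the dark photon to the electromagnetic current with strength $\epsilon e$.

| | $\Psi_1$ | $\Psi_2$ | $\bar\Psi_1$ | $\bar\Psi_2$ |
|---|---|---|---|---|
| $SU(N)$ | $\mathbf N$ | $\mathbf N$ | $\bar{\mathbf N}$ | $\bar{\mathbf N}$ |
| $U(1)_D$ | $1$ | $-1$ | $-a$ | $a$ |

*Table I. Gauge charges of the dark quarks.*

Below the confinement scale, the theory is described by an $SU(2)$ matrix $U$:

$$
{\cal L}=\frac{f^2}{4}{\rm tr}\,(D_\mu U D^\mu U^\dagger)+\frac C2\,a e_D^2f^4\,{\rm tr}\,(\sigma_3U\sigma_3U^\dagger),\tag{1}
$$

where $D_\mu U=\partial_\mu U-ie_DA_\mu(\sigma_3U-aU\sigma_3)$ and $A\equiv A_D$. The second term is the only potential allowed at order $e_D^2$ [14]. The constant $C$ depends on the strong dynamics alone.

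Write the first row of $U$ as $(\sqrt2/f)(\chi,\phi)$, so that $|\chi|^2+|\phi|^2=f^2/2$. The fields $\phi$ and $\chi$ couple to $A$ with strengths $g$ and $h$, where

$$
g=e_D(1+a),\qquad h=e_D(1-a),\qquad \lambda\equiv g^2-h^2=4ae_D^2 .\tag{2}
$$

Taking $\chi$ real gives the unitary gauge Lagrangian

$$
\begin{aligned}
{\cal L}={}&|\partial\phi|^2-m^2|\phi|^2+\tfrac12M^2A^2+igA^\mu(\phi^*\partial_\mu\phi-\phi\,\partial_\mu\phi^*)\\
&+\lambda A^2|\phi|^2+\frac{(\partial|\phi|^2)^2}{2f^2-4|\phi|^2}.
\end{aligned}\tag{3}
$$

The coefficient of $A^2|\phi|^2$ is $\lambda$, whereas scalar QED would give $g^2$. This was noticed in Ref. [5]. The masses $m\equiv m_\phi$ and $M\equiv m_{A_D}$ satisfy

$$
M=hf,\qquad m^2=C\lambda f^2,\qquad R^2\equiv\frac{M^2}{m^2}=\frac{(1-a)^2}{4aC}.\tag{4}
$$

Both $e_D$ and $f$ cancel in $R$. Corrections are of order $(M/m_{\rho_D})^2\ln(m_{\rho_D}^2/M^2)$, where $m_{\rho_D}$ is the dark rho mass. They amount to at most several percent for the couplings below.

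For $N=3$ we can take $C$ from QCD. Setting $a=1$ and $e_D=e/2$ in Eq. (1) gives the electromagnetic pion mass splitting, so

$$
C\simeq\frac{m_{\pi^\pm}^2-m_{\pi^0}^2}{e^2f_\pi^2}\simeq1.6 .\tag{5}
$$

The sum rule of Ref. [15] gives a similar value. When expressed through $m_{\rho_D}$, our $m^2$ is four times the one quoted in Refs. [3,4], because $\phi$ has charge $2e_D$ at $a=1$.

For $a=1/q$ with $q=11,12,13,14$, we find $R=1.19,\ 1.26,\ 1.32,\ 1.37$. Neighboring values differ by about 5%. An error in $C$ therefore changes which integers lie in this window, but does not empty it. Since $C\propto1/N$ at large $N$, the window moves to $q\approx7,8$ for $N=6$.

In units of $e_D/q$, the condensate has charge $q-1$ and $\phi$ has charge $q+1$. A gauge symmetry $Z_{q-1}$ is thus unbroken, under which $\phi$ has charge 2. For $q\ge4$ the dark pion is the lightest state charged under it, so no higher-dimension operator can make it decay.

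One might instead try to evade direct detection by changing the charges or the confining group. This fails in the simplest class of theories. Consider one $U(1)$ and one vectorlike confining group, with all fermions in a single irreducible representation and its conjugate. Assume the standard breaking patterns $G\to H$ [14], and require that no particle be massless.

A maximal torus of $G$ commutes with the $U(1)$. At least ${\rm rank}\,G-{\rm rank}\,H$ of its generators are spontaneously broken, and only one Nambu–Goldstone boson can be eaten (compare the counting in Ref. [5]). For $SU(n)^2\to SU(n)$ this requires $n\le2$. For $SU(n)\to SO(n)$ or $Sp(n)$ it requires $n\le4$. There are thus at most four Weyl multiplets.

For four charges with $\sum q_i=0$, we have $\sum q_i^3=-3(q_1+q_2)(q_1+q_3)(q_2+q_3)$. Anomaly cancellation therefore forces the charges into opposite pairs. If those pairs admit mass terms, the theory is vectorlike and the dark photon is massless. The only other case is Table I, for which $g\neq0$.

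## III. Dark Pion as Dark Matter

Let $\Delta=R-1$ and $x=m/T$. Let $n$ be the density of $\phi$ plus $\bar\phi$, and $Y=n/s$. We assume radiation domination with $g_*=10.75$ and no asymmetry. The observed abundance corresponds to $Y_{\rm obs}=4.37\times10^{-10}\,{\rm GeV}/m$ [16], and

$$
Y_{\rm eq}=0.0269\,x^{3/2}e^{-x},\qquad \frac{xH}{sY_{\rm obs}}=2.16\times10^{-10}\,x^2\ {\rm GeV}^{-2}.\tag{6}
$$

We work at leading order in $1/(x\Delta)$, which is $0.13$–$0.3$ at freeze-out. The coupling enters the rates as $g^4$, so we expect errors of about 10% in $g$.

From Eq. (3), the amplitude for $A(k_1)A(k_2)\to\phi(p_1)\bar\phi(p_2)$ is

$$
{\cal M}=2\lambda\,\varepsilon_1\!\cdot\!\varepsilon_2-4g^2\left[\frac{(p_1\!\cdot\!\varepsilon_1)(p_2\!\cdot\!\varepsilon_2)}{m^2-(p_1-k_1)^2}+\frac{(p_1\!\cdot\!\varepsilon_2)(p_2\!\cdot\!\varepsilon_1)}{m^2-(p_1-k_2)^2}\right].\tag{7}
$$

For dark photons at rest, both denominators equal $M^2$, and $|\mathbf p_1|=\beta M$ with $\beta^2=1-R^{-2}$. As a matrix in the spatial polarizations, ${\cal M}_{ij}=-2\lambda\delta_{ij}+8g^2\beta^2\hat p_i\hat p_j$. Averaging over the nine initial states gives

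$$
\sigma v(AA\to\phi\bar\phi)=\frac{\beta\,[2\lambda^2+(\lambda-4g^2\beta^2)^2]}{72\pi M^2}.\tag{8}
$$

Dark pions are created at the rate $n_A^2\sigma v$ per volume, with $n_A=\frac32R^{3/2}e^{-x\Delta}n_{\rm eq}$. By detailed balance, the annihilation rate in equilibrium is $n_{\rm eq}^2\sigma$, where

$$
\sigma=\frac{Sg^4}{m^2}e^{-2x\Delta},\qquad S=\frac{R\beta}{32\pi}\left[2\ell^2+(\ell-4\beta^2)^2\right],\qquad \ell=\frac{4a}{(1+a)^2}.\tag{9}
$$

Here $\ell=\lambda/g^2$.

Self-scattering has no Boltzmann suppression, so it keeps the dark pions thermal at some temperature $T_\phi$. We cannot assume $T_\phi=T$, because each annihilated particle removes an excess kinetic energy $m\Delta$ from the gas. Define $J=-d\ln Y/dt$. The number and energy equations are

$$
J=n\sigma\left[e^{-2m\Delta(1/T_\phi-1/T)}-\frac{Y_{\rm eq}^2}{Y^2}\right],\tag{10}
$$

$$
\tfrac32(\dot T_\phi+2HT_\phi)=-m\Delta\,J+\tfrac32\gamma\,(T-T_\phi).\tag{11}
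$$

The relaxation rate $\gamma$ is a sum of positive terms from electron scattering, dark photon scattering and inverse annihilation. We take the dark photons to be in equilibrium with the standard model, and check this below.

With $\theta=1-T_\phi/T$, Eq. (11) reads

$$
\dot\theta=\tfrac23x\Delta\,J+H(1-\theta)-\gamma\theta .
$$

During freeze-out, $J\sim xH$ and $\theta\lesssim1/(x\Delta)$. Relative to the term containing $J$, the term $\dot\theta$ is of order $1/(x\Delta)^2$ and the term $H$ is of order $1/(x^2\Delta)$. Dropping them gives $\theta=2x\Delta J/3\gamma$, and Eq. (10) becomes

$$
J=n\sigma\left[e^{-J/J_*}-\frac{Y_{\rm eq}^2}{Y^2}\right],\qquad J_*=\frac{3\gamma}{4x^2\Delta^2}.\tag{12}
$$

Cooling is negligible only if $J_*\gg xH$, which is much stronger than $\gamma\gg H$. Let $\epsilon_e$ be the mixing above which electron scattering alone ensures this. We treat $\epsilon\ge\epsilon_e$ and $\epsilon<\epsilon_e$ in turn.

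### 1. $\epsilon\ge\epsilon_e$

Put $G=\epsilon eg/M^2$. For an electron of energy $m_e\ll\omega\ll m$, the averaged squared amplitude is $8G^2m^2\omega^2(1+\cos\vartheta)$. The momentum transfer cross section is then $\sigma_T=G^2\omega^2/3\pi$. In the diffusion approximation [17],

$$
\gamma_e=\frac{4}{3mT}\int\!\frac{d^3k}{(2\pi)^3}\,n_F(1-n_F)\,2\omega^2\sigma_T=\frac{62\pi^3}{189}\frac{G^2T^6}{m}.\tag{13}
$$

We define $\epsilon_e$ by $J_*=10\,xH$ at freeze-out, with $\gamma=\gamma_e$. The factor of ten leaves room for recoil corrections, which are sizable because $\omega\approx6T$.

For $\epsilon\ge\epsilon_e$, Eq. (12) reduces to

$$
\frac{dY}{dx}=-\kappa\,(Y^2-Y_{\rm eq}^2),\qquad \kappa=\frac{s\sigma}{xH}.\tag{14}
$$

Expand the logarithms of $\kappa$ and $Y_{\rm eq}$ about a point $x_-$, to be chosen below:

$$
\kappa=\kappa_-e^{-c(x-x_-)},\quad Y_{\rm eq}=Y_-e^{-b(x-x_-)},\quad c=2\Delta+\frac2{x_-},\quad b=1-\frac{3}{2x_-}.
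$$

Set $\tau=\kappa/c$ and make the standard Riccati substitution $Y=-\psi'(\tau)/\psi(\tau)$. Equation (14) becomes

$$
\psi''=Y_-^2(\tau/\tau_-)^{2b/c}\,\psi .
$$

The solution that starts in equilibrium decays at large $\tau$:

$$
\psi=\sqrt\tau\,K_\nu\!\left(2\nu Y_-\tau_-(\tau/\tau_-)^{1/2\nu}\right),\qquad \nu=\frac{c}{2(b+c)}.
$$

The expansion of $K_\nu$ at small argument gives

$$
Y_\infty=\frac{\Gamma(1-\nu)}{\Gamma(1+\nu)}\frac{(\nu Y_-\tau_-)^{2\nu}}{\tau_-}.\tag{15}
$$

Choose $x_-$ so that $\nu Y_-\tau_-=1$. The observed abundance is then obtained when

$$
Y_{\rm eq}(x_-)=\frac{\Gamma(\nu)}{\Gamma(1-\nu)}\,Y_{\rm obs},\qquad n_{\rm eq}\,\sigma\big|_{x_-}=2(b+c)\,x_-H .\tag{16}
$$

The first equation fixes $x_-$. The second fixes the coupling, which we call $g_-$.

Since $\kappa\propto g^4/m$ and $m\propto e_Df$, Eq. (15) also gives

$$
\Omega_\phi\propto f^{1+p}\,e_D^{1-3p},\qquad p=1-2\nu\approx0.5\text{–}0.7 .\tag{17}
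$$

If $M$ were an independent parameter, the Boltzmann factor would instead contribute $2pRx\approx30$ to $\partial\ln\Omega/\partial\ln M$. Here that sensitivity resides in the discrete choice of $N$ and $a$.

### 2. $\epsilon<\epsilon_e$

Heat must now come from the dark photons. They are rare, and their Thomson amplitude is $\ell\approx0.3$ times that of scalar QED. Equation (14) is therefore not reliable, and we bound the solution of Eq. (12) instead.

Cooling only reduces $J$, so $Y$ lies above the solution of Eq. (14). Hence the required coupling obeys $g\ge g_-$.

For the opposite bound, let $y=\ln(Y/Y_{\rm eq})\ge0$. If $J\ge yJ_*$, then $J\ge J_*(1-e^{-y})$. If $J<yJ_*$, then Eq. (12) gives

$$
J\ge n\sigma(e^{-y}-e^{-2y})=n_{\rm eq}\sigma(1-e^{-y}).
$$

In both cases,

$$
\frac{dY}{dx}\le-\frac{\min(J_*,\,n_{\rm eq}\sigma)}{xH}\,(Y-Y_{\rm eq}).\tag{18}
$$

It remains to bound $J_*$ from below. Consider $\phi A\to\phi A$ in the center-of-mass frame, with both polarizations normal to the scattering plane. The exchange terms in the crossed form of Eq. (7) vanish, so $|{\cal M}|=2\lambda$ at every angle. Other polarizations can only add to the cross section. Thus

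$$
\sigma_T\ge\sigma_\perp=\frac{\lambda^2}{12\pi(m+M)^2}.
$$

For two Maxwellian gases with a constant cross section, each dark pion gains energy at the rate

$$
\frac{4mM}{(m+M)^2}\,n_A\sigma_\perp\bar v\,(T-T_\phi),\qquad \bar v^2=\frac{8(1+R)}{\pi Rx}.
$$

Comparing with Eq. (11), we obtain

$$
J_*\ge J_A\equiv\frac{\lambda^2}{m^2}\,\frac{R^2\,n_{\rm eq}\,e^{-x\Delta}}{\sqrt2\,\pi^{3/2}(1+R)^{7/2}\Delta^2x^{5/2}} .\tag{19}
$$

Define $x_+$ by $Y_{\rm eq}(x_+)=Y_{\rm obs}$. For the cases in Table II, the ratio $J_A/n_{\rm eq}\sigma$ is $0.1$–$0.2$ at $x_+$, and stays below one for $|x-x_+|<5$. We may therefore put $J_A$ in place of the minimum in Eq. (18).

The function $J_A/xH\propto x^{-3}e^{-Rx}$ has logarithmic slope $-d$ at $x_+$, where $d=R+3/x_+$. Define $g_+$ by

$$
J_A(x_+)=d\,x_+H(x_+).\tag{20}
$$

At $g=g_+$, integrating the linear inequality (18) with $u=e^{-d(x-x_+)}$ gives

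$$
Y_\infty\le Y_{\rm obs}\int_0^\infty\!du\,e^{-u}u^{b/d}=Y_{\rm obs}\,\Gamma(1+b/d)<Y_{\rm obs},\tag{21}
$$

since $0<b/d<1$. Larger $g$ only lowers this bound. By continuity, a coupling that gives the observed abundance exists, and

$$
g_-\le g\le g_+ .\tag{22}
$$

We have not determined $g$ more precisely in this case.

| $1/a$ | $R$ | $10^3S$ | $m$ [MeV] | $x_-$ | $g_-$ | $x_+$ | $g_+$ | $10^5\epsilon_e$ |
|---|---|---|---|---|---|---|---|---|
| 11 | 1.192 | 6.2 | 100 | 18.5 | 0.096 | 20.1 | 0.24 | 6.1 |
| 11 | 1.192 | 6.2 | 200 | 19.2 | 0.15 | 20.9 | 0.37 | 6.4 |
| 11 | 1.192 | 6.2 | 600 | 20.4 | 0.30 | 22.1 | 0.72 | 6.9 |
| 12 | 1.255 | 11.7 | 200 | 19.4 | 0.26 | 20.9 | 0.62 | 5.7 |
| 14 | 1.373 | 26 | 100 | 18.9 | 0.46 | 20.1 | 0.96 | 3.6 |

*Table II. Couplings for $N=3$ and $C=1.6$, evaluated from Eqs. (13), (16) and (20). No numerical integration is involved. All rows have $e_D<1$, the perturbativity criterion of Ref. [3].*

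We now check that the dark photons stay in equilibrium. Their decays must remove a number flux $nJ$, and their inverse decays must supply a heat flux $m\Delta\,nJ$. The resulting shift in the exponents of Eq. (10) is small if

$$
\Gamma_{ee}\,n_A\gg(x\Delta)^2\,xH\,n,\qquad \Gamma_{ee}=\tfrac13\alpha\epsilon^2M .\tag{23}
$$

For $\epsilon\ge2\times10^{-6}$, this holds at $x_+$ by a factor of more than 100 in every row of Table II.

Other contributions to the abundance are negligible:

- At $\epsilon\approx\epsilon_e$, the direct annihilation cross section of Ref. [3] is at most about $10^{-11}\,{\rm GeV}^{-2}$. By comparison, $\sigma(x_-)>4\times10^{-8}\,{\rm GeV}^{-2}$.
- The process $\phi\phi\bar\phi\to\phi A$ [18] has a relative rate of order $g^2(2\pi x)^{-3/2}e^{-(1-2\Delta)x}\lesssim10^{-5}$.
- Dark baryons weigh at most about 30 GeV and annihilate strongly. Equation (11) of Ref. [4] gives them a dark matter fraction of order $10^{-6}$ or less.

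## IV. Constraints

We consider two points with $N=3$ and $a=1/11$. Both have $m/M=0.84$, inside the range reported as excluded in Ref. [3].

| | $m$ | $M$ | $\epsilon$ | $g$ | $\sigma_{\phi e}$ [cm$^2$] | $\sigma_{\phi p}$ [cm$^2$] | $\sigma_3v$ [cm$^3$/s] |
|---|---|---|---|---|---|---|---|
| I | 200 MeV | 238 MeV | $7\times10^{-5}$ | 0.15 | $1\times10^{-43}$ | $1\times10^{-38}$ | $<4\times10^{-32}$ |
| II | 600 MeV | 715 MeV | $2\times10^{-6}$ | 0.30–0.72 | $<3\times10^{-47}$ | $<2\times10^{-41}$ | $<2\times10^{-33}$ |

*Table III. Benchmark points. The bounds for point II use $g=g_+$.*

The cross section for scattering on a target $i=e,p$ is $\sigma_{\phi i}=G^2\mu_i^2/\pi$, where $\mu_i$ is the reduced mass. XENONnT requires $\sigma_{\phi e}<6.3\times10^{-42}\,{\rm cm}^2$ at 200 MeV [19]. Point I is about 60 times below this, and point II is orders of magnitude further from the electron recoil limits.

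Searches using the Migdal effect [20] constrain $(Z/A)^2\sigma_{\phi p}$. Point II is well below these limits. Point I is close to them, and we have not recast them, so our claim of viability rests on point II.

At recombination, the leading $s$-wave process is $\phi\bar\phi\to AA^*\to Af\bar f$. The rate in Ref. [3] uses the scalar QED vertex, so we recompute it. Let $\mu$ be the invariant mass of $f\bar f$, and let $D=k_1\cdot k_2=(4m^2-M^2-\mu^2)/2$.

For dark pions at rest, both denominators in Eq. (7) equal $D$. The two transverse amplitudes have magnitude $2\lambda$. The longitudinal one has magnitude $2|h^2D/M\mu-g^2M\mu/D|$. The virtual dark photon contributes the weight $\alpha\epsilon^2r\mu^2/[3\pi(M^2-\mu^2)^2]$, where $r(\mu)\le3$ is its total width in units of the $e^+e^-$ width. Therefore

$$
\sigma_3v=\frac{\alpha\epsilon^2}{192\pi^2m^4}\int_0^{(2m-M)^2}\!\!d\mu^2\;r\,\frac{\sqrt{D^2-M^2\mu^2}}{(M^2-\mu^2)^2}\left[8\lambda^2\mu^2+4\Big(\frac{h^2D}{M}-\frac{g^2M\mu^2}{D}\Big)^2\right].\tag{24}
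$$

On this interval, $M\mu\le D\le D_0\equiv(4m^2-M^2)/2$. The square root is thus at most $D_0$, and the bracket is at most $4(g^4+2\lambda^2)D_0^2/M^2$. The remaining integral is elementary, and gives

$$
\sigma_3v\le\frac{\alpha\epsilon^2(g^4+2\lambda^2)}{512\pi^2m^2}\,\frac{(4-R^2)^3(2-R)^2}{R^4\Delta}.\tag{25}
$$

For a complex scalar, Planck requires $f_{\rm eff}\,\sigma v/2m<3.2\times10^{-28}\,{\rm cm^3\,s^{-1}\,GeV^{-1}}$, where the deposition efficiency obeys $f_{\rm eff}\le1$ [16]. Points I and II satisfy this by factors of more than $10^3$ and $10^5$. The exclusion in Ref. [3] arose from requiring direct annihilation to set the abundance, which demands a much larger $\epsilon g$.

The threshold self-scattering amplitudes from Eq. (3) are $-8g^2/R^2$ for $\phi\phi$ and $4(g^2+h^2)/R^2$ for $\phi\bar\phi$. The mean cross section is then at most $3g^4/(4\pi R^4m^2)$. Per unit mass, this is below $0.02\,{\rm cm^2/g}$ throughout Table II, far under the astrophysical limit of about $1\,{\rm cm^2/g}$. The dark photon lifetime is below a nanosecond at both points, so its decays do not affect nucleosynthesis.

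## V. Dark Photon and Dark Rho Mesons

Since $M<2m$, the dark photon decays only to standard model particles, and the published limits on visible dark photons apply unchanged [21]. Both points are above the masses excluded by FASER, which extend to about 200 MeV [22]. Point I lies between the displaced and prompt searches of LHCb [23]. Point II is heavier than the reach of existing beam dumps and is more weakly mixed than the reach of collider searches.

Scaling from QCD gives $m_{\rho_D}\simeq8.4\,M/h$. This is about 16 GeV at point I and 10–24 GeV at point II. The dark rho monophoton signal proposed for Belle II in Ref. [3] is therefore essentially out of reach in this regime.

A different test replaces it. The abundance fixes $g$ almost independently of $\epsilon$, so a measurement of the dark photon predicts the scattering rate. For the masses of point I and $\epsilon\ge\epsilon_e$,

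$$
\sigma_{\phi e}\simeq2\times10^{-35}\,\epsilon^2\ {\rm cm}^2 .\tag{26}
$$

Evidence for this regime would consist of a visibly decaying dark photon and a dark matter particle 15–30% lighter, with rates related in this way.

## References

[1] B. Holdom, Phys. Lett. B **166**, 196 (1986).

[2] C. Boehm and P. Fayet, Nucl. Phys. B **683**, 219 (2004).

[3] K. Harigaya and Y. Nomura, Phys. Rev. D **94**, 035013 (2016), arXiv:1603.03430.

[4] R. T. Co, K. Harigaya and Y. Nomura, arXiv:1610.03848.

[5] R. Contino, A. Podo and F. Revello, arXiv:2008.10607.

[6] M. Ibe, S. Kobayashi and K. Watanabe, arXiv:2105.07642.

[7] DAMIC-M Collaboration, arXiv:2503.14617.

[8] G. Krnjaic, arXiv:2505.04626.

[9] K. Griest and D. Seckel, Phys. Rev. D **43**, 3191 (1991).

[10] R. T. D'Agnolo and J. T. Ruderman, arXiv:1505.07107.

[11] T. Abe, R. Sato and T. Yamanaka, arXiv:2404.03963.

[12] P. J. Fitzpatrick, H. Liu, T. R. Slatyer and Y.-D. Tsai, arXiv:2011.01240.

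[13] Y. Liu, X. Liu and B. Zhu, arXiv:2301.12199.

[14] M. E. Peskin, Nucl. Phys. B **175**, 197 (1980); J. Preskill, Nucl. Phys. B **177**, 21 (1981).

[15] T. Das, G. S. Guralnik, V. S. Mathur, F. E. Low and J. E. Young, Phys. Rev. Lett. **18**, 759 (1967).

[16] Planck Collaboration, arXiv:1807.06209.

[17] P. Gondolo, J. Hisano and K. Kadota, arXiv:1205.1914.

[18] J. M. Cline, H. Liu, T. R. Slatyer and W. Xue, arXiv:1702.07716.

[19] XENON Collaboration, arXiv:2601.11296; value as quoted in F. Kahlhoefer et al., arXiv:2611.21052.

[20] PandaX Collaboration, arXiv:2308.01540.

[21] A. Caputo and R. Essig, arXiv:2603.08430.

[22] FASER Collaboration, arXiv:2612.35105.

[23] LHCb Collaboration, arXiv:1910.06926.
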